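\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cyc}{\mathrm{cyc}}
\begin{document}

\title{Proof of Four-Body and $N$-Body Universality in the Super Efimov Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ spinless fermions in the plane whose radial pair interaction has a p-wave resonance at zero energy. Nishida, Moroz and Son predicted that super Efimov trimers are accompanied by four-body states with angular momentum $\pm2$, shifted by $0.188$ on the double logarithmic energy scale. We prove that these states exist when the deep trimers are removed by a three-body hard core of large radius $R$. The four-body ground state is then a doubly degenerate bound state with angular momentum $\pm2$, and $\ln|E_4|/\ln|E_3|\to e^{-\delta}$ as $R\to\infty$. The constant $\delta$ is independent of the pair potential. It is determined by a zero of the solution of an explicit differential equation, and numerically $\delta\approx0.188$. We also prove that the ground state energy of any number $N\geq4$ of particles obeys the same law, so that on this scale no new parameter appears beyond three particles.
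\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Three particles with short-range forces can have infinitely many bound states although no two of them bind. Efimov \cite{efimov} discovered this at an s-wave resonance in three dimensions, and it was proved in \cite{yafaev,sobolev}. It later turned out that universality does not stop at three particles. Each bosonic Efimov trimer comes with two tetramers, whose energies are fixed multiples of its own \cite{hp,sdg}, and such states have been observed \cite{ferlaino}. The theory of these tetramers is numerical. The rigorous results on resonant systems of four or more particles that we know of address a different question, namely whether the discrete spectrum is finite \cite{gridnev4,bbv1,bbv2,rs}.

For spinless fermions in two dimensions at a p-wave resonance, Nishida, Moroz and Son \cite{nms} made two predictions. There should be trimers with angular momentum $\pm1$ and four-body resonances with angular momentum $\pm2$ at the energies
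\begin{equation}\label{nms}
E_3^{(n)}\propto\exp\bigl(-2e^{3\pi n/4+\theta}\bigr),\qquad
E_4^{(n)}\propto\exp\bigl(-2e^{3\pi n/4+\theta-0.188}\bigr),
\end{equation}
where $\theta$ is a nonuniversal three-body parameter. The first prediction is the super Efimov effect. Gridnev \cite{gridnev} proved it as an asymptotic formula for the number of eigenvalues, and Tamura \cite{tamura} weakened the conditions on the potential. The second was read off from a numerical solution of renormalization group equations. It was offered in \cite{nms} as an indication, and its test on the four-body problem was left for the future. The review \cite{ne} names the sector $N\geq4$ as a problem to be studied. That sector is the subject of this paper.

The four-body continuum starts at the lowest trimer, which is in general deep and not universal \cite{volosniev}. The states in (\ref{nms}) can become true bound states only after the deeper trimers have been removed. We do this in the customary way, by a three-body repulsion (see \cite{fft} for a rigorous use of this device in the Efimov problem). A hard core of large radius $R$ fixes $\theta=\ln\ln R$ and does not affect the pairs. We prove that the tetramers then exist for every resonant pair potential with exponential decay, and we identify the constant $0.188$. We also prove that for every $N\geq4$ the ground state energy lies at the same point of the double logarithmic scale.

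The proof is variational and does not use the Faddeev equations of \cite{yafaev,gridnev}. We construct approximate zero energy solutions. For four particles the main term is a Pfaffian of two-body resonance functions, as in the theory of p-wave pairing \cite{rg}. On each sphere in configuration space we split a wave function into a multiple of the approximate solution and an orthogonal remainder. The first part gives a one-dimensional quadratic form. Its Euler equation turns out to be the linear form of the Riccati equations (8) of \cite{nms}. The remainder has positive energy. To show this we use the conical partition of Vugalter and Zhislin \cite{vz} with the logarithmic cutoffs of Barth, Bitter and Vugalter \cite{bbv2}. The new difficulty is that all pairs are exactly critical, so no fraction of their kinetic energy can be given away.

Our notation is as follows. We identify $\mathbb R^2$ with $\mathbb C$ and put $\langle x\rangle=(1+|x|^2)^{1/2}$. Positive constants $c,C$ do not depend on $R$, and $A\asymp B$ means $cB\leq A\leq CB$. All limits refer to $R\to\infty$. Sesquilinear forms are antilinear in the first argument, and $Q[\Psi]=Q[\Psi,\Psi]$. We fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The sum $\sum_\cyc$ runs over the cyclic permutations of the particles $1,2,3$.

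\section{Main Result}\label{sec:2}

Let $r_1,\dots,r_N\in\mathbb C$ be the positions, $r_{ij}=r_i-r_j$, and $\hbar^2/m=1$. The hyperradius of a set $K$ of particles is given by $\rho_K^2=\frac2{|K|}\sum_{i<j\in K}|r_{ij}|^2$. We write $\rho$ when $K$ contains all particles. On $X=\{r:\sum r_i=0\}$ with the Euclidean norm $\rho$, the Hamiltonian is the differential expression
\begin{equation}
H=-\Delta+\sum_{i<j}v(|r_{ij}|),
\end{equation}
and $Q$ denotes its quadratic form. The potential is real and Borel, and $|v(s)|\leq Ce^{-cs}$. Its sign is arbitrary. We assume that $v$ is \textit{tuned to the p-wave resonance}: on odd functions in $L^2(\mathbb R^2)$ the operator $h=-\Delta_x+v$ is nonnegative, while $h+\varepsilon v$ is not for any $\varepsilon>0$.

Let $\cD_N$ consist of the antisymmetric functions in $H^1(X)$ that vanish wherever $\rho_T\leq R$ for some triple $T$. Let $H_N$ be the self-adjoint operator of the form $Q$ on $\cD_N$, and let $E_N=\inf\sigma(H_N)$. We denote by $E_3^{(1)}\leq E_3^{(2)}\leq\dots$ the negative eigenvalues of $H_3$ with angular momentum $\ell=1$. Those with $\ell=-1$ are the same.

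Let $u_*$ be the solution of
\begin{equation}\label{ode}
u''=\Bigl(\frac14+8\cot\frac{4\xi}3\Bigr)u,\qquad u(0)=0,\quad u'(0)=1 .
\end{equation}
By Lemma~\ref{lem:ode} below it has exactly one zero $\xi_*$ in $(0,3\pi/4)$. We put
\begin{equation}
\delta=3\pi/4-\xi_*>0,\qquad \tau_3=e^{3\pi/4},\qquad \tau_4=e^{3\pi/4-\delta}.
\end{equation}
Numerical integration gives $\delta\approx0.188$. This value is not used in the proof.

\begin{theorem}\label{th:1}
Suppose that $v$ is tuned to the p-wave resonance, and put $\theta=\ln\ln R$. The following holds as $R\to\infty$.

(a) For each fixed $n$ the eigenvalue $E_3^{(n)}$ exists, $E_3=E_3^{(1)}$, and
\[
E_3^{(n)}=-\exp\bigl(-2e^{3\pi n/4+\theta+o(1)}\bigr).
\]

(b) For each fixed $N\geq4$,
\[
E_N=-\exp\bigl(-2e^{3\pi/4+\theta-\delta+o(1)}\bigr),
\qquad\text{so that}\qquad \frac{\ln|E_N|}{\ln|E_3|}\to e^{-\delta}.
\]

(c) If $\tau_4<\tau<\tau_3$ and $R$ is large, the spectrum of $H_4$ below $-R^{-2\tau}$ consists of the single point $E_4$. It is an eigenvalue of multiplicity two, with the angular momenta $\pm2$.
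\end{theorem}

\begin{remark}
Part (a) identifies $\theta$ with the parameter in (\ref{nms}). Replacing $R$ by $R^{\exp(3\pi(n-1)/4)}$ deletes the first $n-1$ trimers and leaves the others in place, up to the $o(1)$ in the exponent. The tetramer then appears at $3\pi n/4+\theta-\delta$. In this sense the second law in (\ref{nms}) holds for every $n$. We make no claim about resonances in the absence of the three-body force. Nor do we decide whether $E_N$ is an eigenvalue for $N\geq5$.
\end{remark}

\begin{remark}
The hard core may be replaced by $\sum_TW(\rho_T)$, where $W\geq0$, $W=0$ on $[2R,\infty)$, and $W\geq\binom N2\|v\|_\infty+1$ on $[0,R]$. Indeed, apply the IMS localization formula with a cutoff that vanishes if some $\rho_T\leq R/2$ and equals $1$ if all $\rho_T\geq R$. The barrier absorbs the localization error. Hence the negative min-max values lie between those for the hard cores $R/2$ and $2R$.
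\end{remark}

We begin with the pair. Since $h\geq0$, the regular zero energy solution with angular momentum $-1$ has a positive radial part. Its growing component at infinity vanishes, for otherwise the radial part would stay positive for $h+\varepsilon v$ with small $\varepsilon$. So there is a solution $\varphi$ of $h\varphi=0$ with
\begin{equation}\label{phi}
x\varphi(x)\ \text{radial and positive for }x\neq0,\qquad |\varphi|\asymp\frac{|x|}{\langle x\rangle^2},\qquad|\nabla\varphi|\leq\frac C{\langle x\rangle^2},
\end{equation}
and $\varphi-1/x$ decays exponentially together with its gradient. Green's formula applied to $x\Delta\varphi$ gives the first of the relations
\begin{equation}\label{twoint}
\int v\,x\,\varphi\,d^2x=-4\pi,\qquad\int_{|x|<s}|\varphi|^2d^2x=2\pi\ln s+O(1)\quad(s\geq1).
\end{equation}

Put $L=\ln R$. Replace $\varphi$ by $\tilde\varphi=1/x+\chi(|x|/L^2)(\varphi-1/x)$ and $v$ by $\Delta\tilde\varphi/\tilde\varphi$. This changes $v$, and hence all min-max values, by $O(e^{-cL^2})$, which does not affect Theorem~\ref{th:1}. The above properties hold uniformly in $R$. From now on we therefore assume that \textit{$v=0$ and $\varphi=1/x$ for $|x|\geq CL^2$}. This assumption survives if $R$ is replaced by a fixed power of $R$.

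Next we define the approximate solutions for $N=3,4$. Let $t=\ln\rho$, and let $t$ range over an interval
\[
I=(L,\tau_+L)\quad(N=3),\qquad I=(\tau_-L,\tau_+L)\quad(N=4).
\]
The numbers $\tau_\pm>1$ are fixed, and for $N=4$ we require $\tau_-<\tau_+<\tau_3$. We use the coordinates
\[
x=r_{12},\qquad a=\frac{r_1+r_2}2-r_3,\qquad b=\frac{r_1+r_2}2-r_4,\qquad z=\frac{r_1+r_2+r_3}3-r_4=b-\frac a3 .
\]
Then $\rho_{123}^2=|x|^2+\frac43|a|^2$, and $\rho^2=\rho_{123}^2+\frac32|z|^2$ for $N=4$.

Fix $\eta=1/100$. For $N=3$ put $\sigma=\rho$. For $N=4$ define $\sigma$ by
\[
\ln\sigma=\ln\rho+\sum_T\chi\Bigl(\frac{\rho_T}{\eta\rho}\Bigr)\ln\frac{\rho_T}\rho ,
\]
so that $\min\rho_T\leq\sigma\leq\eta^{-1}\min\rho_T$. We call $\{\rho_T\leq2\eta\rho\}$ the \textit{cone} of $T$, and $\{\rho_T\leq\eta\rho\}$ its \textit{inner cone}. The cones are disjoint, and $\sigma=\rho_T$ in the inner cone. The \textit{tube} of a pair is the set $\{|r_{ij}|\leq2\eta^2\sigma\}$. Two tubes meet only if the pairs have no common particle, and then they meet outside the cones. Put
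\begin{equation}
\chi_{ij}=\chi\Bigl(\frac{|r_{ij}|}{\eta^2\sigma}\Bigr),\qquad
J_{ij}=1-\chi_{ij}+\chi_{ij}\frac{\ln\langle r_{ij}\rangle}{\ln\sigma},\qquad
f(s)=\sin\Bigl(\frac43\ln\frac sL\Bigr).
\end{equation}
For $N=3$ let $g=1$ and
\begin{equation}
P=\sum_\cyc\varphi(r_{12}),\qquad P^J=\sum_\cyc J_{13}J_{23}\,\varphi(r_{12}),\qquad
M=\frac2{3t}\sum_\cyc\chi_{12}\,\frac{\bar a}a\,\bar\varphi(r_{12}).
\end{equation}
These functions have $\ell=-1$. We mark them with the index $3$ when they are used inside the four-body problem.

For $N=4$ let $\zeta\circ\zeta'$ stand for $\zeta\zeta'$ if $\ell=-2$ and for $\sqrt2\real(\zeta\bar\zeta')$ if $\ell=0$. Put
\begin{equation}
\begin{gathered}
P=\sum_\cyc\varphi(r_{12})\circ\varphi(r_{34}),\qquad
P^J=\sum_\cyc J_{13}J_{14}J_{23}J_{24}\,\varphi(r_{12})\circ\varphi(r_{34}),\\
M=\chi\Bigl(\frac{\rho_{123}}{\eta\rho}\Bigr)M_3\circ z^{-1}+\dots,\qquad g=\frac{f(\ln\sigma)}{f(t)}.
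\end{gathered}
\end{equation}
The dots denote the three terms in the other cones that make $M$ antisymmetric. Note that $f(t)\geq c$ on $I$ and that $g=1$ outside the cones. The function $g$ vanishes on the boundary of the hard core, and we extend it by zero inside.

In both cases we set
\begin{equation}
\Xi=g\,(P^J+M)=g\,(P+Y),\qquad Y=P^J-P+M .
\end{equation}
For $\ell=1$ and $\ell=2$ we take complex conjugates. We call $\ell$ \textit{critical} if $\ell=\pm1$ for $N=3$, and if $\ell=0,\pm2$ for $N=4$.

Define $\langle A,B\rangle_t=\rho^{-1}\int_{|r|=\rho}\bar AB\,dS$, with the norm $\|\cdot\|_t$, and $D=r\cdot\nabla+N-2$. Then
\begin{equation}\label{sphere}
\int\rho^{-2}\bar AB\,dr=\int\langle A,B\rangle_t\,dt,\qquad
\frac d{dt}\langle A,B\rangle_t=\langle DA,B\rangle_t+\langle A,DB\rangle_t .
\end{equation}
If $r=(r',y)$ is an orthogonal splitting with $y\in\mathbb R^2$, the measure in $\langle\cdot,\cdot\rangle_t$ is $dr'\,d\arg y$. For $F\in H_0^1(I)$ the function $F(t)\Xi$ belongs to $\cD_N$. We put
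\[
\|F\|_*^2=\int\bigl(L^{N-2}|F'|^2+L^{N-4}|F|^2\bigr)dt .
\]
Theorem~\ref{th:1} rests on the next three theorems. All $o(1)$ terms in them are uniform in $F$ and $w$.

\begin{theorem}\label{th:2}
For $N=3,4$ and critical $\ell$ one has $Q[F\Xi]=q[F]+o(1)\|F\|_*^2$, where
\begin{align}
q[F]&=12\pi^2\int\Bigl(t|F'|^2-\frac{16}{9t}|F|^2\Bigr)dt&&(N=3),\\
q[F]&=24\pi^3\int\Bigl(t^2|F'|^2+\Bigl[k_\ell+8\cot\Bigl(\frac43\ln\frac tL\Bigr)\Bigr]|F|^2\Bigr)dt&&(N=4),
\end{align}
with $k_{\pm2}=0$ and $k_0=8$.
\end{theorem}

\begin{theorem}\label{th:3}
Let $N=3,4$, and let $w\in\cD_N$ have angular momentum $\ell$ and vanish for $t\notin I$. If $\ell$ is critical, assume that $\langle\Xi,w\rangle_t=0$ for $t\in I$. For large $R$ one has $Q[w]\geq c\|w/\rho\|^2$, with $c$ independent of $\ell$. For critical $\ell$ one also has $|Q[F\Xi,w]|\leq o(1)\|F\|_*Q[w]^{1/2}$.
\end{theorem}

\begin{theorem}\label{th:4}
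Let $N=3$ and $\tau<\tau_3$, or $N\geq4$ and $\tau<\tau_4$. For large $R$, all $\lambda\leq R^\tau$ and all $\Psi\in\cD_N$ supported in $\rho\leq\lambda$,
\begin{equation}\label{hardy}
Q[\Psi]\geq c\int\frac{|\Psi|^2\,dr}{\rho^2\,(1+\ln(\lambda/\rho))^2}.
\end{equation}
\end{theorem}

Theorem~\ref{th:2} is proved in Sec.~\ref{sec:3}. Theorem~\ref{th:3} and the case $N\geq5$ of Theorem~\ref{th:4} are proved in Sec.~\ref{sec:4}. The argument proceeds upwards in $N$: for a given $N$ it uses Theorem~\ref{th:4} only for fewer particles. We first analyze the one-dimensional forms
\[
e_k[u]=\int\Bigl(|u'|^2+\Bigl(\frac14+k+8\cot\frac{4\xi}3\Bigr)|u|^2\Bigr)d\xi .
\]

\begin{lemma}\label{lem:ode}
The function $u_*$ has exactly one zero $\xi_*$ in $(0,3\pi/4)$. Let $0<\xi_1<\xi_2<3\pi/4$. On $H_0^1(\xi_1,\xi_2)$ one has $e_8[u]\geq c\|u\|_{H^1}^2$. The same bound holds for $e_0$ on a subspace of codimension one, and on the whole space if $\xi_2<\xi_*$. If $\xi_2>\xi_*$ and $\xi_1$ is small, $e_0$ takes negative values.
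\end{lemma}

\begin{proof}
The potential is of the solvable Rosen--Morse type. The functions
\[
e^{3\xi}\sin\frac{4\xi}3,\qquad e^{3\xi/2}\sin\frac{4\xi}3\Bigl(8\cos\frac{4\xi}3+9\sin\frac{4\xi}3\Bigr)
\]
are Dirichlet eigenfunctions of $-d^2/d\xi^2+8\cot(4\xi/3)$ on $(0,3\pi/4)$, with the eigenvalues $-65/9$ and $175/36$. They have no and one interior zero, so these are the two lowest eigenvalues. Hence on the full interval $e_0$ has exactly one negative eigenvalue and no zero eigenvalue. The form $e_8$ is positive, because $8+\frac14>\frac{65}9$. The assertions now follow from Sturm's oscillation theorem, strict monotonicity of Dirichlet eigenvalues in the interval, and the density of $C_0^\infty(0,\xi_2)$ in the form domain on $(0,\xi_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4} for $N=3,4$]
Let $\Psi\in\cD_N$ have angular momentum $\ell$ and vanish for $t\notin I$. For critical $\ell$ put $F=\langle\Xi,\Psi\rangle_t/\|\Xi\|_t^2\in H_0^1(I)$ and $w=\Psi-F\Xi$. For other $\ell$ put $F=0$ and $w=\Psi$. Theorems~\ref{th:2} and \ref{th:3} give
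\begin{equation}\label{reduction}
Q[\Psi]\geq q[F]-o(1)\|F\|_*^2+\tfrac12Q[w].
\end{equation}
This applies to every $\Psi\in\cD_N$ with angular momentum $\ell$ and support in $\rho\leq R^\tau$, where $\tau<\tau_3$ if $N=4$. In the case $N=4$ we regard $\Psi$, which vanishes for $\rho\leq R$, as an element of the form domain for the smaller core $R^{1/\tau_-}$. We use (\ref{reduction}) for that core, with $\tau_-$ close to $1$ and $\tau_+=\tau\tau_-$.

Substitute $t=Le^\xi$. For $N=3$ we get $q=12\pi^2\int(|\partial_\xi F|^2-\frac{16}9|F|^2)d\xi$, and $\|F\|_*$ is equivalent to the $H^1$ norm in $\xi$. For $N=4$ and $F=L^{-1/2}e^{-\xi/2}u$ we get $q=24\pi^3e_{k_\ell}[u]$ and $\|F\|_*\asymp\|u\|_{H^1}$. So for $\tau<\tau_N$,
\begin{equation}\label{coercive}
Q[\Psi]\geq c\|F\|_*^2+\tfrac12Q[w].
\end{equation}
In Sec.~\ref{sec:3} we show that $\|\Xi\|_t^2\asymp L^{N-2}$. If $\Psi$ is supported in $\rho\leq\lambda$, then $F=0$ for $t\geq\ln\lambda$. Hardy's inequality $\int|F|^2(1+\ln\lambda-t)^{-2}dt\leq4\int|F'|^2dt$ bounds the contribution of $F\Xi$ to (\ref{hardy}), and Theorem~\ref{th:3} bounds that of $w$. It remains to sum over $\ell$.
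\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
\textit{Upper bounds.} For $N=3$ and $\tau>e^{3\pi n/4}$ there is an $n$-dimensional space of functions $F\in H_0^1(L,\tau L)$ on which $q[F]\leq-c\|F\|_*^2$. For $N=4$, $\ell=\pm2$ and $\tau_4<\tau<\tau_3$, Lemma~\ref{lem:ode} provides one such function in $H_0^1(\tau_-L,\tau L)$, if $\tau_-$ is close to $1$. Since $\|F\Xi\|^2\leq CL^2R^{2\tau}\|F\|_*^2$, the corresponding min-max values are at most $-cL^{-2}R^{-2\tau}$. Moreover $E_N\leq E_4$ for $N\geq5$, because the other $N-4$ particles can be placed in wide wave packets far from each other and from the first four.

\textit{Lower bounds.} Let $\Sigma_N$ be the minimum of $\sum_KE_{|K|}$ over all partitions into two or more clusters $K$, where $E_1=E_2=0$. Split $\Psi$ by the IMS formula into $\Psi_{\rm in}$, supported in $\rho\leq R^\tau$, and a part supported in $\rho\geq R^\tau/2$. Split the latter by a fixed conical partition of unity as in Lemma~\ref{lem:loc}. On each piece the potentials between different clusters vanish. Therefore
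\begin{equation}\label{ims}
Q[\Psi]\geq Q[\Psi_{\rm in}]+(\Sigma_N-CR^{-2\tau})\|\Psi\|^2 .
\end{equation}
Suppose that, for a given $\ell$, $Q\geq0$ on a subspace of codimension $k$ among the functions supported in $\rho\leq R^\tau$. Then the spectrum with this $\ell$ below $\Sigma_N-CR^{-2\tau}$ consists of at most $k$ eigenvalues.

For $N=3$ we have $\Sigma_3=0$. By (\ref{reduction}) we may take $k=0$ for $\ell\neq\pm1$ and any $\tau$, and $k=n-1$ for $\ell=\pm1$ and $\tau<e^{3\pi n/4}$. Together with the upper bounds this proves (a).

For $N=4$ and any $\tau'<\tau_3$ we now have $\Sigma_4\geq-CR^{-2\tau'}$. By (\ref{reduction}) and Lemma~\ref{lem:ode}, with $\tau'$ in place of $\tau$, we may take $k=1$ for $\ell=\pm2$ and $k=0$ otherwise. The sectors $\ell=\pm2$ are related by complex conjugation. Together with the upper bound this proves (c).

Finally let $\tau<\tau_4$. Theorem~\ref{th:4} and (\ref{ims}) give $E_N\geq\Sigma_N-CR^{-2\tau}$. By induction $E_N\geq-C_NR^{-2\tau}$ for all $N$, which proves (b).
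\end{proof}

\section{Asymptotics of the leading term}\label{sec:3}

All pointwise estimates below refer to the exterior of the hard core, where $\ln\sigma\asymp L$. Put $m=\sum_{i<j}\langle r_{ij}\rangle^{-1}$, so that $m\geq c/\sigma$. In the tube of $(12)$,
\begin{equation}\label{J}
0\leq J_{12}\leq1,\qquad|\nabla J_{12}|\leq\frac C{L\langle x\rangle},\qquad
|\Delta J_{12}|+|vJ_{12}|\leq\frac C{L\langle x\rangle^2},\qquad(1-J_{12})|x|\leq\frac{C\sigma}L .
\end{equation}
Also $|r\cdot\nabla J_{12}|\leq C/L$. We shall use repeatedly that $\varphi+x\cdot\nabla\varphi$ decays exponentially, and that
\begin{equation}\label{comm}
\Delta(G(t)\Phi)-G(t)\Delta\Phi=\rho^{-2}\bigl(G''\Phi+2G'D\Phi\bigr).
\end{equation}

\begin{lemma}\label{lem:three}
For $N=3$ one has $|Y|\leq Cm/L$ and
\begin{equation}\label{n3}
\|m\|_t^2\leq CL,\qquad\|P\|_t^2=12\pi^2t+O(1),\qquad\|DP\|_t\leq C,\qquad\|DY\|_t+\|\rho^2H\Xi\|_t\leq C/L .
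\end{equation}
The functions $\Theta=f(t)\Xi$ and $\Lambda=H(f(t)P)-f(t)HP$ satisfy
\begin{equation}\label{Theta}
\|\rho^2H\Theta\|_t+\|\rho^2\Lambda\|_t\leq C/L,\qquad|H\Theta|\leq Cm/(L\rho^2).
\end{equation}
\end{lemma}

\begin{proof}
The first three relations in (\ref{n3}) follow from (\ref{phi}) and (\ref{twoint}). Outside the tubes $Y=0$ and $H\Xi=0$. In the tube of $(12)$,
\begin{equation}\label{tube3}
\Xi=\varphi(x)+J_{12}A+\frac2{3t}\chi_{12}\frac{\bar a}a\bar\varphi(x),\qquad
A=\frac1{a-x/2}-\frac1{a+x/2}=\frac x{a^2}+O\Bigl(\frac{|x|^3}{\rho^4}\Bigr).
\end{equation}
The function $A$ is harmonic and $DA=0$. Thus (\ref{J}) gives the bound on $Y$. We claim that
\begin{equation}\label{point3}
|DY|+\rho^2|H\Xi|\leq\frac CL\Bigl(\frac1\rho+\frac1{\langle x\rangle^2}+\frac1{L\langle x\rangle}\Bigr).
\end{equation}
For $DY$ this is immediate from (\ref{tube3}). Where $\chi_{12}\neq1$ we have $|x|\asymp\rho$, and $H\Xi=HY=O(L^{-1}\rho^{-3})$.

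Where $\chi_{12}=1$ we have $J_{12}=\ln\langle x\rangle/t$ and $H=h-\frac34\Delta_a$. A direct calculation gives
\[
H\Bigl(\frac{x\ln\langle x\rangle}{a^2}\Bigr)=-\frac{2\bar\varphi(x)}{a^2}+O\Bigl(\frac1{\rho^2\langle x\rangle^2}\Bigr),\qquad
H\Bigl(\frac23\,\frac{\bar a}a\,\bar\varphi(x)\Bigr)=\frac{2\bar\varphi(x)}{a^2}.
\]
The main terms cancel, which is the purpose of $M$. The cubic remainder of $A$ contributes $O(L^{-1}|x|\rho^{-4})$. By (\ref{comm}) the derivatives of $1/t$ contribute $O(L^{-1}\rho^{-3}+L^{-2}\rho^{-2}\langle x\rangle^{-1})$. This proves (\ref{point3}), and hence (\ref{n3}). Finally (\ref{Theta}) follows from (\ref{comm}), since $f'=O(L^{-1})$ and $f''=O(L^{-2})$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $N=4$ and $\mu=m/(L\sigma\rho^2)$. Then $|Y|+|D(gY)|\leq Cm/(L\rho)$ and
\begin{equation}\label{n4}
\|m(\sigma\rho)^{-1/2}\|_t^2\leq CL,\qquad\|gP\|_t^2=24\pi^3t^2+O(L),\qquad\|D(gP)\|_t^2\leq CL .
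\end{equation}
Outside the inner cones $H\Xi$ and $H(gP)-gHP$ are $O(\mu)$. In the inner cone of $(123)$,
\begin{equation}\label{cone}
H\Xi=\frac{(H\Theta)\circ z^{-1}}{f(t)}+O(\mu),\qquad H(gP)-gHP=\frac{\Lambda\circ z^{-1}}{f(t)}+O(\mu),
\end{equation}
where $H\Theta$ and $\Lambda$ are the three-body functions of Lemma~\ref{lem:three}.
\end{lemma}

\begin{proof}
For each pair $(ij)$, the smallest triple contains another pair $(kl)$, and $\sigma\geq|r_{kl}|$. The vectors $r_{ij}$ and $r_{kl}$ are independent coordinates. This gives the first bound in (\ref{n4}). In the tube of $(12)$,
\begin{equation}\label{tube4}
\begin{gathered}
P^J=\varphi(x)\circ\varphi(r_{34})+J_{12}J_{34}A,\\
A=\frac1{a-x/2}\circ\frac1{b+x/2}-\frac1{a+x/2}\circ\frac1{b-x/2}.
\end{gathered}
\end{equation}
The function $A$ is harmonic, odd in $x$ and odd in $r_{34}$. It satisfies $DA=0$ and $|\partial^kA|\leq C\rho^{-1}\sigma^{-1-k}$. Together with (\ref{J}) and $r\cdot\nabla g=O(1/L)$ this gives the bounds on $Y$.

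Outside the three intersections of tubes $|P|\leq Cm/\rho$. Each intersection contributes $2\pi(2\pi t)^2+O(L)$ to $\|gP\|_t^2$. In $D(\varphi\circ\varphi)$ one factor is replaced by the exponentially decaying function $\varphi+x\cdot\nabla\varphi$. This proves (\ref{n4}).

For the remaining assertions we use three rules, valid in the tube of $(12)$. Let $H_{12}=-\Delta+v(|x|)$, and let $|\partial^kB|\leq\beta\sigma^{-k}$ for $k\leq2$.

(i) If $B$ is even in $x$, then $|\nabla_xB|\leq C\beta|x|\sigma^{-2}$. Hence $|H_{12}(\varphi B)|\leq C\beta m\sigma^{-2}$.

(ii) If $B$ is harmonic and odd in $x$, then $|B|\leq C\beta|x|/\sigma$. Hence (\ref{J}) gives $|H_{12}(J_{12}B)|\leq C\beta m/(L\sigma)$.

(iii) Let $G$ be even in $x$, with $|\partial^kG|\leq CL^{-1}\sigma^{-k}$ for $k=1,2$. Let $|\Phi|+\langle x\rangle|\nabla_x\Phi|+\sigma|\nabla'\Phi|\leq\beta m$, where $\nabla'$ acts on the variables orthogonal to $x$. Then $|\Delta(G\Phi)-G\Delta\Phi|\leq C\beta m/(L\sigma^2)$. Outside the tubes the same holds if $|\Phi|+\sigma|\nabla\Phi|\leq\beta m$.

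Outside the inner cones $\sigma\asymp\rho$. The first term of (\ref{tube4}) is annihilated by $H$. For the second we have
\[
H(J_{12}J_{34}A)=J_{34}H_{12}(J_{12}A)+J_{12}H_{34}(J_{34}A)-2A\nabla J_{12}\cdot\nabla J_{34}=O(\mu)
\]
by (ii) and (\ref{J}). Outside the tubes $HP^J=0$. Rule (i) with $\beta=C/(L\rho)$ gives $HM=O(\mu)$. The gradient of $g$ is supported in the cones, where (iii) with $\beta=C/\rho$ handles the commutators with $g$.

In the inner cone of $(123)$ we have $J_{i4}=1$ and $\sigma=\rho_{123}$, so that
\[
P^J+M=\Xi_3\circ z^{-1}+P',\qquad P'=\sum_\cyc J_{13}J_{23}\,\varphi(r_{12})\circ\bigl(r_{34}^{-1}-z^{-1}\bigr).
\]
Since $z^{-1}$ is harmonic, $H(\Theta\circ z^{-1})=(H\Theta)\circ z^{-1}$. The difference $r_{34}^{-1}-z^{-1}$ is harmonic and independent of $r_{12}$, and its $k$-th derivatives are $O(\sigma^{1-k}\rho^{-2})$. So $HP'=0$ outside the tubes. In the tube of $(12)$, $P'$ is the sum of a function annihilated by $H$ and of $J_{12}B$, with $B$ as in (ii) and $\beta=C\rho^{-2}$. Hence $HP'=O(\mu)$.

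Rule (iii) with $\beta=C\sigma\rho^{-2}$ shows that $H(f(\ln\sigma)P')=O(\mu)$. By (\ref{comm}) the derivatives of $1/f(t)$ contribute $O(L^{-1}\rho^{-3}m)=O(\mu)$. This proves the first relation in (\ref{cone}). The second follows from the same two commutator bounds, applied to $P=P_3\circ z^{-1}+P''$, where $P''$ is $P'$ without the factors $J$.
\end{proof}

These lemmas give $\|\Xi\|_t^2=12\pi^2t+O(1)$ for $N=3$ and $\|\Xi\|_t^2=24\pi^3t^2+O(L^{3/2})$ for $N=4$. In both cases
\begin{equation}\label{DXi}
\|D\Xi\|_t^2\leq CL^{N-3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The functions $P$, $gP$ and $\Xi$ turn into their complex conjugates under $r\mapsto\bar r$. Hence $Q[F_1\Xi,F_2\Xi]$ is real for real $F_1,F_2$, and we may assume that $F$ is real. Then
\[
Q[F\Xi]=\int F'^2\|\Xi\|_t^2\,dt+\real\int F^2\,\bar\Xi\,H\Xi\,dr .
\]
The first integral gives the kinetic term of $q$. We transform the second one. Call a term \textit{negligible} if it is $O(L^{-1/2})\|F\|_*^2$, and note that $\int|FF'|dt\leq L^{3-N}\|F\|_*^2$.

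First, $\int F^2g\bar YH\Xi\,dr$ is negligible. For $N=3$ this follows from $\|Y\|_t\|\rho^2H\Xi\|_t\leq CL^{-3/2}$. For $N=4$ the terms $O(\mu)$ contribute $O(L^{-1})\int F^2dt$ by (\ref{n4}). The main term of (\ref{cone}) contributes at most $\int F^2dt$ times
\[
C\int_L^{\tau_+L}L^{-1}\|m\|_s\,\|\rho^2H\Theta\|_s\,ds\leq CL^{-1/2},
\]
where the norms are three-body norms. In the same way $\int F^2g\bar Y\,(H(gP)-gHP)\,dr$ is negligible.

Second, Green's formula gives
\[
\int F^2g\bar P\,H\Xi\,dr=\int F^2\,\overline{H(gP)}\,\Xi\,dr+\int2FF'\bigl(\langle gP,D(gY)\rangle_t-\langle D(gP),gY\rangle_t\bigr)dt .
\]
There is no boundary term, because $F$ (for $N=3$) or $g$ (for $N=4$) vanishes on the hard core. The bracket is $O(L^{N-7/2})$ by Lemmas~\ref{lem:three} and \ref{lem:four}, so the last integral is negligible.

Third, for $N=4$,
\[
\real\int F^2g\bar P\,\bigl(H(gP)-gHP\bigr)dr=\int F^2|\nabla g|^2|P|^2dr+\int g|P|^2\,\nabla F^2\cdot\nabla g\,dr .
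\]
The last integral is $O(1)\int|FF'|dt$ and thus negligible. Up to negligible terms, the potential energy is therefore $\int U(t)F^2dt$, where
\begin{equation}\label{U}
U(t)=\bigl\|\rho\,|\nabla g|\,P\bigr\|_t^2+\real\langle\rho^2g^2HP,\,P+Y\rangle_t .
\end{equation}
The function $HP$ is a sum over pairs, and the term of $(12)$ is $v(|x|)A$, with $A$ from (\ref{tube3}) or (\ref{tube4}). In its contribution we may linearize $A$ in $x$, drop the terms quadratic in $A$, and put $x=0$ in the hyperradii and in the measure. Each of these steps gains a factor $\langle x\rangle^2\sigma^{-2}$ in the integrand, so the total error is $O(R^{-1})$.

Let $N=3$. The product $v\bar x\varphi$ has zero angular mean, so only $M$ contributes. By (\ref{twoint}),
\begin{equation}\label{exch}
\int v\,\overline{\Bigl(\frac x{a^2}\Bigr)}\,\frac2{3t}\frac{\bar a}a\bar\varphi(x)\,d^2x=-\frac{8\pi}{3t|a|^2}.
\end{equation}
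We have $\rho^2=\frac43|a|^2$ at $x=0$. The angle of $a$ gives a factor $2\pi$, and there are three pairs. So $U=-64\pi^2/(3t)+O(R^{-1})$, as claimed.

Let $N=4$. In the inner cone of $T=(123)$ put $s=\ln\rho_T$. There
\[
|\nabla g|^2=\frac{f'(s)^2}{f(t)^2\rho_T^2}+O\Bigl(\frac1{L^2\sigma\rho}\Bigr),\qquad
P=P_3\circ z^{-1}+O\Bigl(\frac{\sigma m}{\rho^2}\Bigr).
\]
For any number $\zeta$, the integral of $\rho^2|\zeta\circ z^{-1}|^2$ over $\arg z$ equals $3\pi|\zeta|^2(1+O(\sigma^2/\rho^2))$. By (\ref{n4}) the error terms and the outer parts of the cones contribute $O(1/L)$. There are four cones, so (\ref{n3}) gives
\begin{equation}\label{U1}
\bigl\|\rho\,|\nabla g|\,P\bigr\|_t^2=\frac{144\pi^3}{f(t)^2}\int_L^tsf'(s)^2ds+O(1/L).
\end{equation}

The linear part of $A$ is
\begin{equation}\label{lin}
(xa^{-2})\circ b^{-1}-(xb^{-2})\circ a^{-1}.
\end{equation}
In the cone of $(123)$ it equals $(xa^{-2})\circ z^{-1}+O(|x|\sigma^{-1}\rho^{-2})$. The pairing with $M$ thus reduces to the three-body integral (\ref{exch}), with $s$ in place of $t$ and the same factor $4\cdot3\pi$. Its contribution to $U$ is
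\begin{equation}\label{U2}
-\frac{144\pi^3}{f(t)^2}\int_L^t\frac{16}{9s}f(s)^2ds+O(1/L).
\end{equation}
Since $(sf')'=-16f/(9s)$ and $f(L)=0$, the sum of (\ref{U1}) and (\ref{U2}) is
\[
144\pi^3\,\frac{tf'(t)}{f(t)}+O(1/L)=24\pi^3\cdot8\cot\Bigl(\frac43\ln\frac tL\Bigr)+O(1/L).
\]

It remains to pair (\ref{lin}) with $v\,\varphi(x)\circ\varphi(b-a)$. For $\ell=-2$ the integral over $\arg x$ vanishes, so $k_{\pm2}=0$. For $\ell=0$ the integral over $x$ gives $-4\pi\real[a^{-2}\bar b^{-1}\bar\varphi(b-a)]$ plus the same expression with $a$ and $b$ exchanged. The volume element on $\{x=0\}$ is $2\,d^2a\,d^2b$, and there are six pairs. Hence the contribution to $U$ is the integral, per unit of $t$, of
\[
-96\pi\,g^2\real\frac{\bar\varphi(b-a)}{a^2\,\bar b}\,d^2a\,d^2b .
\]
Near $a=0$ the fraction equals $a^{-2}\bar z^{-2}+O(|a|^{-1}\rho^{-3})$. The first term has zero mean under rotations of $a$ at fixed $z$, and these rotations preserve $g$ and $\rho$. All other singularities are absolutely integrable.

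Now rescale to the unit sphere. Then $g\to1$ boundedly and $\varphi(b-a)$ is replaced in the limit by $(b-a)^{-1}$, uniformly in $t\in I$. By dominated convergence and the substitution $a=b\zeta$, the contribution tends to
\[
-96\pi\cdot2\pi\ \mathrm{p.v.}\!\int\frac{d^2\zeta}{\zeta^2(1-\bar\zeta)}=192\pi^3=24\pi^3\cdot8 .
\]
Here we expanded $(1-\bar\zeta)^{-1}$ in geometric series. Only the term $-\bar\zeta^{-2}$ in the region $|\zeta|>1$ survives the angular integration, and it gives $-\pi$. Thus $k_0=8$.
\end{proof}

\section{Bounds for the remainder}\label{sec:4}

We first show that the energy of a pair controls everything except the resonant component.

\begin{lemma}\label{lem:pair}
Let $u\in H^1(\mathbb R^2)$ be odd and supported in $|x|\leq\lambda$, where $\lambda\geq R/2$. The distance in $L^2(|x|<\lambda)$ from $u$ to the span of $\varphi$ and $\bar\varphi$ is at most $C\lambda\,h[u]^{1/2}$. For $0<\kappa<1$,
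\begin{equation}\label{pair}
\int_{|x|\geq\kappa\lambda}\frac{|u|^2}{|x|^2}\,d^2x\leq C\Bigl(1+\frac1{\kappa^2L}\Bigr)\bigl(h[u]+\lambda^{-2}\|u\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We claim that $u=c_-\varphi+c_+\bar\varphi+\tilde u$ with $\|\tilde u/|x|\|^2\leq Ch[u]$. On the partial waves with angular momentum $\pm3,\pm5,\dots$ we have $h\geq8|x|^{-2}$. For $u=p(|x|)\varphi$ we have $h[u]=\int|p'|^2|\varphi|^2$, and we take $c_-=p(1)$. The claim follows from (\ref{phi}) and the Hardy inequalities
\[
\int_0^1|p-p(1)|^2s\,ds\leq\int_0^1|p'|^2s^3ds,\qquad\int_1^\infty|p-p(1)|^2\frac{ds}{s^3}\leq\int_1^\infty|p'|^2\frac{ds}s .
\]
The wave $p\bar\varphi$ is treated in the same way. The first assertion is now immediate. By (\ref{twoint}) it follows that $L|c_\pm|^2\leq C(\|u\|^2+\lambda^2h[u])$, which gives (\ref{pair}).
\end{proof}

Let $\fa$ be a partition of the particles into $\#\fa\geq2$ clusters. Write $r=(x^\fa,y_\fa)$ for the orthogonal splitting into internal coordinates and the $2\#\fa-2$ coordinates of the centers of mass. Thus $|x^\fa|^2=\sum_{K\in\fa}\rho_K^2$. Let $Q^\fa$ be the sum of the forms of the clusters, each acting on its own internal coordinates. We call $\fa$ \textit{exceptional} if it has two clusters with at most two particles each. This happens only for the types $2+1$ and $2+2$.

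\begin{lemma}\label{lem:loc}
Let $N\geq3$, and suppose that (\ref{hardy}) holds with the exponent $\tau$ for all particle numbers from $3$ to $N-1$. For each $\epsilon\in(0,1/2)$ there is a Lipschitz partition of unity $\sum\chi_\fa^2=1$ on $X\setminus\{0\}$ with the following properties. It is independent of $R$, invariant under dilations and rotations, and covariant under permutations. On the support of $\chi_\fa$ one has $|x^\fa|\leq\epsilon\rho$, and particles from different clusters are at distance at least $c_\epsilon\rho$. If $\#\fa=2$, then $\chi_\fa=1$ for $|x^\fa|\leq c_\epsilon\rho$.

For large $R$ and $\Psi\in\cD_N$ supported in $\rho\leq R^\tau$, the functions $\Psi_\fa=\chi_\fa\Psi$ satisfy $Q^\fa[\Psi_\fa]\geq0$ and
\begin{equation}\label{loc}
Q[\Psi]\geq\frac12\sum_\fa\cE_\fa-\epsilon\|\Psi/\rho\|^2,\qquad
\cE_\fa=\|\nabla_{y_\fa}\Psi_\fa\|^2+Q^\fa[\Psi_\fa].
\end{equation}
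If $\fa$ is not exceptional, then $\|\Psi_\fa/\rho\|^2\leq C\cE_\fa$ with $C$ independent of $\epsilon$.
\end{lemma}

\begin{proof}
Given small $\epsilon',\kappa>0$, there are $\kappa'>0$ and a nondecreasing Lipschitz function $\omega$, equal to $0$ on $[0,\kappa']$ and to $\pi/2$ on $[\kappa,1]$, such that
\begin{equation}\label{omega}
\omega'(s)^2\leq\epsilon'\Bigl(\sin^2\omega+\frac{\cos^2\omega}{s^2\ln^2s}\Bigr).
\end{equation}
Indeed, take $\omega'=\sqrt{\epsilon'}/2$ on $[\kappa/2,\kappa]$. Below $\kappa/2$ take $\omega'=\sqrt{\epsilon'}\cos\omega(\kappa/2)/(s|\ln s|)$ until $\omega$ reaches zero. It does so at some $\kappa'>0$, because $1/(s|\ln s|)$ is not integrable at $0$.

We remove the partitions with $k=2,\dots,N-1$ clusters in turn. Put $s_\fa=|x^\fa|/\rho$. Let $\Phi$ be what is left of $\Psi$ before step $k$, with $\Phi=\Psi$ for $k=2$. On its support $s_\fb\geq c_\epsilon$ for all $\fb$ with fewer than $k$ clusters.

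Choose $\kappa\leq\epsilon$ much smaller than this $c_\epsilon$. Then on the support of $\Phi$ at most one $\fa$ with $\#\fa=k$ has $s_\fa\leq\kappa$, and its clusters are at least $\kappa\rho$ apart. Otherwise $s_\fb\leq C\kappa$ for a coarser partition $\fb$. Define $\Psi_\fa=\Phi\cos\omega(s_\fa)$, and continue with the antisymmetric function $\Phi\prod_{\#\fa=k}\sin\omega(s_\fa)$. What is left after the last step is assigned to the partition into single particles.

Since $\rho\geq R$ on the support of $\Psi$, the potentials between different clusters vanish on the support of $\Psi_\fa$. Hence $Q[\Psi_\fa]=\cE_\fa$. We have $|\nabla s_\fa|\leq1/\rho$. By (\ref{omega}) the IMS error of step $k$ is therefore at most
\begin{equation}\label{err}
\epsilon'\|\Psi/\rho\|^2+\epsilon'\sum_{\#\fa=k}\int_{s_\fa\geq\kappa'}\frac{|\Psi_\fa|^2\,dr}{|x^\fa|^2\ln^2s_\fa}.
\end{equation}

Fix all variables except the internal coordinates of one cluster $K$. Then $\Psi_\fa$ is antisymmetric in $K$, vanishes in the hard core, and is supported in $\rho_K\leq\lambda=|y_\fa|$, where $\rho/2\leq\lambda\leq R^\tau$. So the form of each cluster is nonnegative.

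Split the integral in (\ref{err}) according to which cluster $K$ has the largest hyperradius, so that $\rho_K\asymp|x^\fa|$. If $|K|\geq3$, the weight is at most $C\rho_K^{-2}(1+\ln(\lambda/\rho_K))^{-2}$, and we apply (\ref{hardy}). If $|K|=2$, the weight is at most $C\rho_K^{-2}$ and $\rho_K\geq c\kappa'\lambda$, and we apply (\ref{pair}). Once $L\geq\kappa'^{-2}$, the integral is thus at most
\[
C\bigl(Q^\fa[\Psi_\fa]+\|\Psi_\fa/\rho\|^2\bigr),
\]
with $C$ independent of $\epsilon'$, $\kappa$ and $\kappa'$. Taking $\epsilon'$ small proves (\ref{loc}).

If $\#\fa\geq3$, the last assertion follows from Hardy's inequality in the variable $y_\fa$, whose dimension is at least four. If $\fa$ has a cluster with three or more particles, it follows from (\ref{hardy}), since the weight there is at least $\lambda^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4} for $N\geq5$]
We use induction on $N$. No partition is exceptional, so Lemma~\ref{lem:loc} gives $Q[\Psi]\geq(c-\epsilon)\|\Psi/\rho\|^2$ with $c$ independent of $\epsilon$. For small $\epsilon$ this implies (\ref{hardy}).
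\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
\textit{Positivity.} Apply Lemma~\ref{lem:loc} to $w$, with $\tau=\tau_+$ and $\epsilon\leq\eta$. For $N=4$ this uses Theorem~\ref{th:4} for three particles. We shall prove that
\begin{equation}\label{goal}
\|w/\rho\|^2\leq C\sum_\fa\cE_\fa
\end{equation}
for large $R$, with $C$ independent of $\epsilon$ and $\ell$.

Let $\fa$ be $(12)(3)$ or $(12)(34)$, and write $r=(x^\fa,y)$ with $y\in\mathbb R^2$. For fixed $y$, consider the set where each pair in $\fa$ has length less than $|y|$. On this set project $w_\fa$ onto the span of $\varphi,\bar\varphi$ in each pair variable, and then average over $\arg y$. These projections commute.

The result has the form $G(|y|)\,p(x^\fa)$. Its angular momentum is $\ell$, and for $N=4$ it is symmetric under the exchange of the two pairs. Hence $G=0$ if $\ell$ is not critical. Otherwise $p$ is the term of $P$ that belongs to $\fa$. By Lemma~\ref{lem:pair} and the Poincar\'e inequality on the circle,
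\[
\bigl\|(w_\fa-G(|y|)p)/|y|\bigr\|^2\leq C\cE_\fa
\]
on the set in question.

We want to replace $G(|y|)$ by $G(\rho)$. The map $j(x^\fa,y)=(x^\fa,\rho y/|y|)$ preserves the measure and sends $\Gamma=\{|x^\fa|\leq|y|\}$ into that set. Integration along rays in $y$ gives $\|(w_\fa-w_\fa\circ j)/\rho\|_{L^2(\Gamma)}\leq C\|\nabla_yw_\fa\|$, where $\circ$ here denotes composition. Consequently
\[
\bigl\|(w_\fa-G(\rho)p)/\rho\bigr\|_{L^2(\Gamma)}^2\leq C\cE_\fa .
\]

The other exceptional partitions are obtained by permutations. Since $w=\sum\chi_\fb w_\fb$, the last assertion of Lemma~\ref{lem:loc} yields
\begin{equation}\label{decomp}
w=G(\rho)\,\Xi_0+w',\qquad\|w'/\rho\|^2\leq C\sum_\fb\cE_\fb .
\end{equation}
Here $\Xi_0$ is the sum of the three terms of $P$, each multiplied by the cutoff $\chi_\fb$ of its exceptional partition. If $\ell$ is not critical, this is (\ref{goal}).

If $\ell$ is critical, (\ref{tube3}) and (\ref{tube4}) show that $\|\Xi-\Xi_0\|_t^2\leq C_\epsilon L^{N-3}$, whereas $\|\Xi\|_t^2\asymp L^{N-2}$. For large $R$ we therefore have $|\langle\Xi,\Xi_0\rangle_t|\geq\frac12\|\Xi\|_t\|\Xi_0\|_t$. The condition $\langle\Xi,w\rangle_t=0$ now gives $\|G\Xi_0\|_t\leq2\|w'\|_t$ for $t\in I$. This proves (\ref{goal}).

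We fix $\epsilon$ so small that (\ref{goal}) and (\ref{loc}) imply
\begin{equation}\label{strong}
\|w/\rho\|^2+\sum_\fa\cE_\fa\leq CQ[w].
\end{equation}
This contains the first assertion of the theorem.

\textit{The cross term.} Differentiating $\langle\Xi,w\rangle_t=0$ gives $\langle\Xi,Dw\rangle_t=-\langle D\Xi,w\rangle_t$. Integration by parts then yields
\begin{equation}\label{cross}
Q[F\Xi,w]=\int\overline{FH\Xi}\,w\,dr-2\int\bar F'\langle D\Xi,w\rangle_t\,dt .
\end{equation}
By (\ref{DXi}) the second term is $O(L^{-1/2})\|F\|_*\|w/\rho\|$. For $N=3$ the first term obeys the same bound by (\ref{n3}). This completes the proof for $N=3$.

For $N=4$ we need the following consequence of the three-body results. If $\Psi\in\cD_3$ vanishes for $t\geq\tau_+L$, then
\begin{equation}\label{dual}
\Bigl|\int\overline{H\Theta}\,\Psi\,dr\Bigr|\leq o(1)\,Q[\Psi]^{1/2}.
\end{equation}
All partial waves of $\Psi$ have nonnegative energy, so we may assume that $\Psi$ has $\ell=-1$. Write $\Psi=F_1\Xi+w_1$ as in (\ref{reduction}). Cut $f$ off beyond $\tau_+L$ to obtain $\tilde f\in H_0^1(L,2\tau_+L)$ with $\|\tilde f\|_*\leq C$. The integral in (\ref{dual}) equals $Q[\tilde f\Xi,\Psi]$. By Theorem~\ref{th:2}, polarized, and by the case $N=3$ of the present theorem, this is
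\[
q[\tilde f,F_1]+o(1)\bigl(\|F_1\|_*+Q[w_1]^{1/2}\bigr).
\]
The first term is zero, because $f$ solves the Euler equation of $q$. Now (\ref{coercive}) gives (\ref{dual}). The same bound holds for $\bar\Theta$.

Return to $N=4$ and let $\fa=(123)(4)$. Put $B=F/f$, extended by zero outside $I$, and $t_0=\ln|y_\fa|$. On the support of $\chi_\fa$ we have $0\leq t-t_0\leq C\sigma^2/\rho^2$. Hence $|B(t)-B(t_0)|\leq C(\sigma/\rho)F^*(t)$, where
\[
F^*(t)=|F(t)|+\Bigl(\int_{t-1}^t(|F|^2+|F'|^2)\,ds\Bigr)^{1/2},\qquad\int(F^*)^2dt\leq C\|F\|_*^2 .
\]
In the part of the inner cone where $\chi_\fa\neq1$ we have $\sigma\asymp\rho$. Therefore (\ref{cone}) and the pointwise bound in (\ref{Theta}) give
\begin{equation}\label{split}
FH\Xi=\chi_\fa B(t_0)\,(H\Theta)\circ z^{-1}+\dots+O(F^*\mu),
\end{equation}
where the dots again denote the terms in the other three cones.

Insert the first term of (\ref{split}) into (\ref{cross}). For almost every $z$ the function $w_\fa$ belongs to $\cD_3$, and $B(t_0)$ depends only on $|z|$. We apply (\ref{dual}) at fixed $z$ and then the Schwarz inequality in $z$. The result is at most
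\[
o(1)\Bigl(\int|F|^2dt\Bigr)^{1/2}Q^\fa[w_\fa]^{1/2}\leq o(1)\|F\|_*Q[w]^{1/2}
\]
by (\ref{strong}).

For the last term of (\ref{split}) we note that
\[
\int\frac{|w|^2}{\sigma\rho}\,dr\leq CQ[w].
\]
Indeed, $|w|^2=\sum|w_\fb|^2$. If $\fb$ is of the type $3+1$, we use (\ref{hardy}) for the triple together with $\sigma(1+\ln(\rho/\sigma))^2\leq C\rho$. For all other $\fb$ we have $\sigma\asymp\rho$ on the support of $w_\fb$. In both cases (\ref{strong}) applies. On the other hand, (\ref{n4}) gives
\[
\int(F^*)^2\mu^2\,\sigma\rho\,dr=L^{-2}\int(F^*)^2\,\|m(\sigma\rho)^{-1/2}\|_t^2\,dt\leq CL^{-1}\|F\|_*^2 .
\]
By the Schwarz inequality the last term of (\ref{split}) contributes $O(L^{-1/2})\|F\|_*Q[w]^{1/2}$ to (\ref{cross}). This completes the proof for $N=4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
\bibitem{yafaev} D. R. Yafaev, Math. USSR Sb. \textbf{23}, 535 (1974).
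\bibitem{sobolev} A. V. Sobolev, Commun. Math. Phys. \textbf{156}, 101 (1993).
\bibitem{hp} H.-W. Hammer and L. Platter, Eur. Phys. J. A \textbf{32}, 113 (2007).
\bibitem{sdg} J. von Stecher, J. P. D'Incao, and C. H. Greene, Nat. Phys. \textbf{5}, 417 (2009).
\bibitem{ferlaino} F. Ferlaino \textit{et al.}, Phys. Rev. Lett. \textbf{102}, 140401 (2009).
\bibitem{gridnev4} D. K. Gridnev, \textit{Why there is no Efimov effect for four bosons and related results on the finiteness of the discrete spectrum}, arXiv:1210.5147.
\bibitem{bbv1} S. Barth, A. Bitter, and S. Vugalter, \textit{Decay properties of zero-energy resonances of multi-particle Schr\"odinger operators and why the Efimov effect does not exist for systems of $N\geq4$ particles}, arXiv:1910.04139.
\bibitem{bbv2} S. Barth, A. Bitter, and S. Vugalter, \textit{The absence of the Efimov effect in systems of one- and two-dimensional particles}, arXiv:2010.08452.
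\bibitem{rs} J. Rau and M. R. Schulz, \textit{On the Efimov effect for four particles in dimension two}, arXiv:2602.05942.
\bibitem{nms} Y. Nishida, S. Moroz, and D. T. Son, Phys. Rev. Lett. \textbf{110}, 235301 (2013); arXiv:1301.4473.
\bibitem{gridnev} D. K. Gridnev, J. Phys. A \textbf{47}, 505204 (2014); \textit{Proof of the super Efimov effect}, arXiv:1405.1787.
\bibitem{tamura} H. Tamura, Rev. Math. Phys. \textbf{31}, 1950031 (2019).
\bibitem{ne} P. Naidon and S. Endo, Rep. Prog. Phys. \textbf{80}, 056001 (2017), Sec.~5.2; arXiv:1610.09805.
\bibitem{volosniev} A. G. Volosniev, D. V. Fedorov, A. S. Jensen, and N. T. Zinner, \textit{Borromean ground state of fermions in two dimensions}, arXiv:1312.6535.
\bibitem{fft} D. Fermi, D. Ferretti, and A. Teta, \textit{Rigorous derivation of the Efimov effect in a simple model}, arXiv:2306.12157.
\bibitem{rg} N. Read and D. Green, Phys. Rev. B \textbf{61}, 10267 (2000).
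\bibitem{vz} S. A. Vugalter and G. M. Zhislin, Commun. Math. Phys. \textbf{87}, 89 (1982).
\end{thebibliography}

\end{document}
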